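# Schlosser's $A_r$ ${}_6\psi_6$ summation: a counterexample, and a short proof of a corrected formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Schlosser's paper *A new multivariable ${}_6\psi_6$ summation formula* is false in every rank $r\ge2$, so it has no proof at full strength. We give an elementary counterexample. We then prove a corrected identity that holds in the whole region of convergence. Its correction term vanishes for $r=1$, in Schlosser's unilateral case, and on a new fully multilateral family. The proof uses no known summation formula.

## 1. Introduction

Fix $0<|q|<1$. Put
$$(c)_\infty=\prod_{n\ge0}(1-cq^n),\qquad (c)_m=\frac{(c)_\infty}{(cq^m)_\infty},\qquad \theta(c)=(c,q/c)_\infty ,$$
where a list of arguments denotes a product. Thus $1/(q)_m=0$ for $m<0$, and $\theta(qc)=\theta(1/c)=-\theta(c)/c$. In a monomial, everything after a slash is in the denominator.

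The indices $i,l$ run over $1,\dots,r$, and $j,j'$ run over $0,\dots,r$. For $k\in\mathbb Z^r$ write $K=\sum k_i$ and $xq^k=(x_1q^{k_1},\dots,x_rq^{k_r})$. Let $X=\prod x_i$ and $\Delta(x)=\prod_{i<l}(x_l-x_i)$.

### 1.1 The claimed identity and previous work

Let $C=\prod c_i$, $E=\prod e_i$ and $\zeta=a^{r+1}q/bCdE$. Define $S=\sum_{k\in\mathbb Z^r}T_k$, where
$$
\begin{aligned}
T_k={}&\frac{\Delta(xq^k)}{\Delta(x)}\,\frac{1-aq^{2K}}{1-a}\,\zeta^K\,\frac{(E/a^{r-1})_K}{(aq/C)_K}
\prod_{i,l}\frac{(c_lx_i/x_l)_{k_i}}{(aqx_i/e_lx_l)_{k_i}}\\
&\times\prod_i\frac{(aq/bCx_i)_{K-k_i}\,(dE/a^{r-1}e_ix_i)_K\,(bx_i)_{k_i}}{(dE/a^rx_i)_{K-k_i}\,(aqc_i/bCx_i)_K\,(aqx_i/d)_{k_i}},
\end{aligned}
$$
and define
$$
\begin{aligned}
R={}&\frac{(aq,q/a,aq/bd)_\infty}{(aq/C,\zeta,a^{r-1}q/E)_\infty}
\prod_{i,l}\frac{(qx_i/x_l,\ aqx_i/c_ie_lx_l)_\infty}{(qx_i/c_ix_l,\ aqx_i/e_lx_l)_\infty}\\
&\times\prod_i\frac{(a^rqx_i/dE,\ aq/be_ix_i,\ aq/bCx_i,\ aqx_i/c_id)_\infty}{(a^{r-1}qe_ix_i/dE,\ q/bx_i,\ aqx_i/d,\ aqc_i/bCx_i)_\infty}.
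\end{aligned}
$$

Theorem 6.1 of [S1] asserts that $S=R$ when $|\zeta|<1$ and no denominator vanishes. (The inequality is misprinted there as $|aq^{r+1}/bCdE|<1$. Our counterexamples satisfy both versions.)

For $r=1$ the assertion is Bailey's ${}_6\psi_6$ sum [GR, (5.3.1)]. For $e_1=\dots=e_r=a$ it is Schlosser's $A_r$ ${}_6\phi_5$ sum [S1, Cor. 5.1]. Schlosser derives the latter from Milne's $A_r$ ${}_8\phi_7$ sum by multidimensional matrix inversion, a polynomial argument and a limit. He then passes to general $e_i$ by Ismail's analytic continuation argument.

The general identity is restated and used in [S2, Prop. 2.7] and is cited in the survey [S3]. I know of no other proof and no earlier correction. Gustafson's $A_r$ ${}_6\psi_6$ sum is a different identity and is not affected by what follows.

### 1.2 What is new

Let $\Omega$ be the set of nonzero parameter values with $|\zeta|<1$. It is connected, being a punctured disc times a complex torus.

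**Theorem 1.** *For every $r\ge2$ and every $q$, we have $S\ne R$ on an open dense subset of $\Omega$.*

To state the correction, make the invertible change of parameters
$$u_0=\frac1b,\quad u_i=\frac{x_i}{c_i},\quad v_0=\frac ad,\quad v_i=\frac a{e_ix_i},\quad t=\frac aX .$$
Put
$$U=\prod_ju_j,\qquad V=\prod_jv_j,\qquad A=tU=\frac a{bC},\qquad B=\frac tV=\frac{dE}{a^r}.$$
Then $\zeta=qUV$, and direct substitution gives
$$
T_k=\frac{\Delta(xq^k)}{\Delta(x)}\,\frac{1-tXq^{2K}}{1-tX}\,\zeta^K
\prod_{i,j}\frac{(x_i/u_j)_{k_i}}{(qx_iv_j)_{k_i}}
\prod_i\frac{(qA/x_i)_{K-k_i}}{(B/x_i)_{K-k_i}}
\prod_j\frac{(Bv_j)_K}{(qA/u_j)_K},\tag{1}
$$
$$
R=\frac{(qtX,q/tX)_\infty\prod_{i,l}(qx_i/x_l)_\infty\prod_{j,j'}(qu_jv_{j'})_\infty\prod_i(qA/x_i,qx_i/B)_\infty}
{(\zeta)_\infty\prod_{i,j}(qu_j/x_i,qx_iv_j)_\infty\prod_j(q/Bv_j,qA/u_j)_\infty}.\tag{2}
$$
So $S$ and $R$ are symmetric in the $x_i$, in the $u_j$ and in the $v_j$. We clear denominators with
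$$N=X(1-tX)\Delta(x)\prod_{i,j}(qu_j/x_i,qx_iv_j)_\infty\prod_i(x_i/A,B/x_i)_\infty\prod_j(q/Bv_j,qA/u_j)_\infty ,$$
and set
$$L=NS,\qquad M=NR.$$
Both $L$ and $M$ are holomorphic on $\Omega$, by Lemma 4 below. Where $N\neq0$, no denominator in (1) or (2) vanishes.

With $t,u,v$ fixed, we regard $L$ and $M$ as functions of $x$. Put
$$f(y)=\theta(y/A)\prod_j\theta(yv_j),\qquad g(y)=\theta(y/B)\prod_j\theta(y/u_j),\qquad [y,z]=f(y)g(z)-f(z)g(y).$$
Let $x^{il}$ denote $x$ with $x_i$ and $x_l$ deleted.

**Theorem 2 (corrected formula).** *For every $r\ge1$, everywhere on $\Omega$,*
$$f(B)g(A)\,\bigl(L(x)-M(x)\bigr)=\sum_{i<l}(-1)^{i+l}\,[x_i,x_l]\;L(A,B,x^{il}).\tag{3}$$

**Corollary 3.** *Assume $|\zeta|<1$ and $N\ne0$.*

1. *If $r=1$, or if all $e_i\in aq^{\mathbb Z}$, then $S=R$.*
2. *If $f(B)g(A)\ne0$ and the elliptic function $f/g$ takes the same value at $x_1,\dots,x_r$, then $S=R$. In the original parameters, the latter condition says that*
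$$\frac{\theta(bCx_i/a)\,\theta(ax_i/d)}{\theta(a^rx_i/dE)\,\theta(bx_i)}\prod_l\frac{\theta(ax_i/e_lx_l)}{\theta(c_lx_i/x_l)}\quad\text{is independent of } i.$$
3. *If $r=2$ and $(t,u,v)$ is generic, then $S=R$ if and only if $[x_1,x_2]=0$.*

Part 1 contains the cases that the argument of [S1] does establish. Here they are obtained without an ${}_8\phi_7$ sum, matrix inversion or Ismail's argument. For $r=1$ alone I claim no advantage over the many short proofs of Bailey's formula. Part 2 gives a fully multilateral sum with one more free parameter than the ${}_6\phi_5$ sum.

The tools are standard. The partial fraction identity (5) is basic in Milne's theory of $A_r$ series; see [S3, §2.1]. Formula (9) is an $A_r$ $q$-Gauss sum of the kind found by Milne [M], and we reprove it. Treating a bilateral sum as a theta function of its base point goes back to Aomoto; see [IF] and [R, §2.2]. Theta constraints on parameters have a precedent in Gosper's ${}_8\psi_8$ sum [GR, Ex. 5.12].

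## 2. The counterexample

*Proof of Theorem 1.* Let $r\ge2$, and take
$$C=a,\qquad E=a^{r-1},$$
with the parameters otherwise generic and $|b|$ large. Then $|\zeta|=|aq/bd|<1$. Also $N\ne0$, because on this locus the argument of each infinite product in $N$ is either $q$ or a nonconstant monomial.

The summand contains the factor $(1)_K/(q)_K$, so only the terms with $K=0$ survive. Since $(c)_m(q/c)_{-m}=(-c)^mq^{\binom m2}$, the factors of such a term that involve $b$ or $d$ multiply to
$$\prod_i\frac{(bx_i)_{k_i}(q/bx_i)_{-k_i}}{(aqx_i/d)_{k_i}(d/ax_i)_{-k_i}}=\Bigl(\frac{bd}{aq}\Bigr)^{K}=1 .$$
Hence **$S$ does not depend on $b$**.

On the other hand,
$$R=R_0\prod_i\frac{(aq/be_ix_i,\ aqx_i/c_id)_\infty}{(qc_i/bx_i,\ qe_ix_i/d)_\infty},$$
where
$$R_0=\frac{(aq,q/a)_\infty}{(q,q)_\infty}\prod_{i,l}\frac{(qx_i/x_l,\ aqx_i/c_ie_lx_l)_\infty}{(qx_i/c_ix_l,\ aqx_i/e_lx_l)_\infty}$$
is nonzero and independent of $b$. The part of $R$ that involves $b$ is
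$$\prod_i\frac{(aq/be_ix_i)_\infty}{(qc_i/bx_i)_\infty}=1+\frac{q}{(1-q)b}\sum_i\frac{c_i-a/e_i}{x_i}+O(b^{-2}).$$
For $r\ge2$ our two constraints do not force $c_ie_i=a$, so the coefficient of $1/b$ is generically nonzero. Hence **$R$ does depend on $b$**.

The holomorphic function $L-M$ is therefore not identically zero on the connected set $\Omega$. So $N(L-M)\ne0$ on an open dense subset. ∎

**A numerical instance.** Take
$$r=2,\quad q=\tfrac1{10},\quad a=6,\quad b=d=7,\quad (c_1,c_2)=(e_1,e_2)=(2,3),\quad x=(1,-1).$$
Only the terms $k=(n,-n)$ survive, and
$$S=\sum_{n\in\mathbb Z}\frac{1+q^{2n}}2\,\frac{(2,-3,-1/3,1/2)_n}{(-q/2,\,q/3,\,3q,\,-2q)_n}\,q^n\approx0.4997,\qquad R\approx0.4690 .$$
Bailey's formula gives $S=R_0$ here, so
$$\frac RS=\left(\frac{(3/70,-2/70)_\infty}{(2/70,-3/70)_\infty}\right)^2<1 .$$

**Where the original proof fails.** Ismail's argument requires $S$ to be analytic in $1/e_1,\dots,1/e_r$ near the origin. For $r\ge2$, the denominators $(dE/a^rx_i)_{K-k_i}$ produce poles at $1/E=dq^m/a^rx_i$ for all $m\ge0$, and these accumulate at $0$. So the power series expansions of the individual terms used in [S1] have no common domain of convergence. For $r=1$ we have $K-k_1=0$, and the problem disappears.

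## 3. Convergence

**Lemma 4.** *Write $NT_k=(1-tXq^{2K})\tau_k$. Each $\tau_k$ is holomorphic on $\Omega$. On each compact subset there is $\rho<1$ with*
$$(1+|q|^{2K})\,|\tau_k|=O\bigl(\rho^{|k_1|+\dots+|k_r|}\bigr).$$
*Hence $L$ is holomorphic on $\Omega$. So is*
$$M=(-B)^r\,\frac{(q)_\infty^r\prod_{j,j'}(qu_jv_{j'})_\infty}{(\zeta)_\infty}\;\theta(tX)\prod_{i<l}x_l\,\theta(x_i/x_l)\prod_i\theta(x_i/A)\,\theta(x_i/B).\tag{4}$$

*Proof.* Formula (4) follows directly from (2). Write $m^\pm=\max(\pm m,0)$.

For each quotient $(c)_m/(c')_m$ in (1), $N$ contains the factor $(q/c,c')_\infty$. Their product is
$$
\begin{cases}(q/c)_\infty\,(c)_m\,(c'q^m)_\infty,& m\ge0,\\[2pt]
(c'/c)^{n}\,(c')_\infty\,(q/c')_{n}\,(q^{1+n}/c)_\infty,& m=-n<0.\end{cases}
$$
This is holomorphic, and it is $O(|c'/c|^{m^-})$ locally uniformly.

For the subscripts $k_i$, $K-k_i$ and $K$, the ratios $c'/c$ multiply to $q^r\zeta$, $\zeta^{-1}$ and $q\zeta^r$ respectively. The quantity to be bounded is therefore $O(|\zeta|^\alpha|q|^\beta)$, where
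$$\alpha=\sum_i\bigl(k_i^++K^--(k_i-K)^+\bigr),\qquad \beta=\sum_{i<l}\min(k_i,k_l)+r\sum_ik_i^--K^-.$$

The $i$th term of $\alpha$ is $\min(k_i^+,K)$ if $K\ge0$, and $\min(k_i^-,|K|)$ if $K<0$. Hence $\alpha\ge|K|$. From $\min(k_i,k_l)\ge-k_i^--k_l^-$ we get
$$\beta\ge\sum_ik_i^--K^-=\tfrac12\Bigl(\sum_i|k_i|-|K|\Bigr).$$
So any $\rho<1$ that bounds both $|\zeta|$ and $|q|^{1/2}$ will do. ∎

By continuity, it suffices to prove identities between $L$ and $M$ for generic parameters.

## 4. Proof of Theorem 2

Fix $u,v$, and recall that $A=tU$ and $B=t/V$ depend on $t$. Put
$$W(x,t)=\Delta(x)\prod_{i,j}\frac{(qx_iv_j)_\infty}{(x_i/u_j)_\infty}\prod_i\frac{(B/x_i)_\infty}{(qA/x_i)_\infty}\prod_j\frac{(qA/u_j)_\infty}{(Bv_j)_\infty},$$
$$J(x,t)=(1-tX)\,W(x,t)\,S=\sum_{k\in\mathbb Z^r}\zeta^K(1-tXq^{2K})\,W(xq^k,tq^K).$$

### Step 1. $J(x,t)=J(x,qt)$

Expand $\prod_j\frac{1-\gamma_jy}{1-y/y_j}$ in partial fractions and set $y=0$. This gives
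$$\sum_{m=0}^r\frac{\prod_j(1-\gamma_jy_m)}{\prod_{j\ne m}(1-y_m/y_j)}=1-\prod_j\gamma_jy_j.\tag{5}$$

Let $P_m(x,t)$ be the $m$th term for $\gamma_j=v_j$ and $(y_0,\dots,y_r)=(B,x_1,\dots,x_r)$. Let $Q_m(x,t)$ be the $m$th term for $\gamma_j=1/u_j$ and $(y_0,\dots,y_r)=(A,x_1,\dots,x_r)$. The very-well-poised factor then splits in two ways:
$$\sum_mP_m=1-tX=\sum_mQ_m .$$

Let $\varepsilon_i$ be the $i$th unit vector. The two splittings match term by term:
$$(WP_0)(x,t)=(WQ_0)(x,qt),\qquad \zeta\,(WP_i)(xq^{\varepsilon_i},t)=(WQ_i)(x,t).\tag{6}$$
The first equality holds because
$$\frac{W(x,qt)}{W(x,t)}=\prod_i\frac{1-qA/x_i}{1-B/x_i}\prod_j\frac{1-Bv_j}{1-qA/u_j}.$$
For the second, note that $\Delta(x)/\prod_{l\ne i}(1-x_i/x_l)$ does not depend on $x_i$, while $x_i\mapsto qx_i$ multiplies $W/\Delta$ by
$$\frac1\zeta\cdot\frac{1-qx_i/B}{1-x_i/A}\prod_j\frac{1-x_i/u_j}{1-qx_iv_j}.$$

Now split $J$ into $r+1$ sums, shift $k\mapsto k+\varepsilon_m$ in those with $m\ge1$, and apply (6):
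$$J(x,t)=\sum_m\sum_k\zeta^K(WP_m)(xq^k,tq^K)=\sum_m\sum_k\zeta^K(WQ_m)(xq^k,tq^{K+1})=J(x,qt).\tag{7}$$

To justify the splitting, take generic parameters. Then there is $\delta>0$ such that $|1-y_m/y_j|\ge\delta\max(1,|y_m/y_j|)$ for $j\ne m$ at all the points $(xq^k,tq^K)$. So $P_m$ is $O(1)$ if $|y_m|\le1$, and is $O(|y_0\cdots y_r|)=O(|q|^{2K})$ otherwise. By Lemma 4, each of the $r+1$ sums converges absolutely.

Comparing $N$ with $W$ gives
$$L=X\,J\prod_{i,j}\theta(x_i/u_j)\prod_i\theta(x_i/A)\prod_j\theta(Bv_j).\tag{8}$$
By continuity, (7) therefore holds whenever these theta factors are nonzero.

### Step 2. $L=M$ at $x=(1/v_1,\dots,1/v_r)$

Let $v_i=1/x_i$, with the parameters otherwise generic. Only terms with all $k_i\ge0$ survive in $J$. For these terms $K\ge0$ and $K-k_i\ge0$, so the factors involving $t$ tend to $1$ as $t\to0$, uniformly in $k$. Iterating (7) gives
$$J=G(v_0):=\sum_{k\ge0}\zeta^K\Delta(xq^k)\prod_i\omega(x_iq^{k_i}),\qquad \omega(y)=\prod_j\frac{(qyv_j)_\infty}{(y/u_j)_\infty}.$$

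We evaluate $G$ by a recurrence. Put $\xi=1/qv_0$, so that $\zeta=U/\xi X$. Let $\tilde\omega(y)=\omega(y)/(1-y/\xi)$, which is $\omega$ with $v_0$ replaced by $qv_0$. The polynomial
$$h(y)=(1-y/\xi)\prod_i(1-y/x_i)-\zeta\prod_j(1-y/u_j)$$
has degree at most $r$, since the leading terms cancel.

With $F(y)=\omega(y)\prod_i(1-y/x_i)$ we have $\tilde\omega(y)h(y)=F(y)-\zeta F(qy)$. Telescoping gives
$$\sum_{n\ge0}\zeta^n\,\tilde\omega(x_iq^n)\,h(x_iq^n)=F(x_i)=0 .$$

Let $D(y)$ be the determinant whose first row is $(1,y,\dots,y^r)$ and whose other rows are
$$\sum_{n\ge0}\zeta^n\tilde\omega(x_iq^n)\,\bigl(1,\,x_iq^n,\dots,(x_iq^n)^r\bigr),\qquad i=1,\dots,r.$$
Combining its columns with the coefficients of $h$ gives the column $(h(y),0,\dots,0)^{\mathsf T}$. Hence $h(0)D(y)=h(y)D(0)$.

By multilinearity and Vandermonde's formula,
$$D(y)=\sum_{k\ge0}\zeta^K\Delta(xq^k)\prod_i(x_iq^{k_i}-y)\,\tilde\omega(x_iq^{k_i}).$$
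Thus $D(0)=X\,G(qv_0)$ and $D(\xi)=(-\xi)^rG(v_0)$. Also $h(0)=1-\zeta$ and $h(\xi)=(-\xi)^rX^{-1}\prod_j(1-qu_jv_0)$. Therefore
$$(1-\zeta)\,G(v_0)=G(qv_0)\prod_j(1-qu_jv_0).$$

As $v_0\to0$ we have $\zeta\to0$, and only the term $k=0$ remains. Iteration gives
$$G(v_0)=\frac{\prod_j(qu_jv_0)_\infty}{(\zeta)_\infty}\cdot\frac{\Delta(x)\prod_{i,l}(qx_i/x_l)_\infty}{\prod_{i,j}(x_i/u_j)_\infty}.\tag{9}$$
Divide by $(1-tX)W$, using $Bv_i=B/x_i$ and $Bv_0=tX$. We obtain
$$S=\frac{(qtX)_\infty}{(\zeta)_\infty}\prod_j\frac{(qu_jv_0)_\infty}{(qA/u_j)_\infty}\prod_i\frac{(qA/x_i)_\infty}{(qx_iv_0)_\infty}.$$
This is (2) at $v_i=1/x_i$. In particular, Steps 1 and 2 already prove Schlosser's ${}_6\phi_5$ sum.

### Step 3. $L=M$ at $x=(u_1,\dots,u_r)$

The substitution $(x_i,t,u,v)\mapsto(1/x_i,1/t,v,u)$ sends $(A,B)$ to $(1/B,1/A)$ and leaves (2) unchanged.

It also sends $T_{-k}$ to $T_k$. Indeed, the identity
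$$\frac{(c)_{-m}}{(c')_{-m}}=\Bigl(\frac{c'}c\Bigr)^m\frac{(q/c')_m}{(q/c)_m}$$
restores each quotient in (1). The extra powers coming from the six factors of (1), in order, multiply to
$$q^{-(r-1)K}\cdot q^{-2K}\cdot\zeta^{-2K}\cdot(q^r\zeta)^K\cdot\zeta^{-(r-1)K}\cdot(q\zeta^r)^K=1 .$$
So the claim follows from Step 2.

### Step 4. Interpolation

Fix generic $t,u,v$. Let $H$ be the space of holomorphic functions on $\mathbb C^*$ satisfying
$$\varphi(qy)=(-1)^r\,\frac{tU}{V}\,y^{-r-2}\,\varphi(y).$$
It is finite-dimensional, since $r+2$ consecutive Laurent coefficients determine $\varphi$. It contains $f$ and $g$.

By (4), $M$ belongs to $H$ as a function of each $x_i$. So does $L$, by (8), because an index shift and (7) give
$$J(x,t)=\zeta J(xq^{\varepsilon_i},qt)=\zeta J(xq^{\varepsilon_i},t).$$
Both $L$ and $M$ are alternating in $x$. Identify $\varphi_1\wedge\dots\wedge\varphi_r$ with $\det(\varphi_i(x_l))$. Then
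$$\Phi:=L-M\in\textstyle\bigwedge^rH .$$

Consider the map $H\to\mathbb C^{r+1}$ given by evaluation at $1/v_0,\dots,1/v_r$. Its kernel is $\mathbb Cf$. Indeed, if $\varphi$ is in the kernel, then $\varphi/f$ is an elliptic function on $\mathbb C^*/q^{\mathbb Z}$ with at most one simple pole, so it is constant.

By Step 2 and the symmetry in the $v_j$, $\Phi$ vanishes when $x_1,\dots,x_r$ are any $r$ of these points. So $\Phi$ maps to zero in $\bigwedge^r(H/\mathbb Cf)$. In the same way, Step 3 and evaluation at $u_0,\dots,u_r$ show that $\Phi$ maps to zero in $\bigwedge^r(H/\mathbb Cg)$.

We have $f(A)=g(B)=0$ and $f(B)g(A)\ne0$. Therefore $H=\mathbb Cf\oplus\mathbb Cg\oplus H_0$, where $H_0$ consists of the functions vanishing at $A$ and $B$. Expand $\Phi$ in a basis adapted to this decomposition. By the previous paragraph, every wedge product that occurs contains both $f$ and $g$.

If $r=1$, this forces $\Phi=0$. If $r\ge2$, it gives $\Phi=f\wedge g\wedge\Psi$ with $\Psi\in\bigwedge^{r-2}H_0$. By Laplace expansion,
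$$\Phi(x)=\sum_{i<l}(-1)^{i+l+1}[x_i,x_l]\,\Psi(x^{il}).$$

Set $x_1=A$ and $x_2=B$. Only the term $(i,l)=(1,2)$ survives, and $M$ vanishes by (4). Hence
$$L(A,B,x_3,\dots,x_r)=-f(B)g(A)\,\Psi(x_3,\dots,x_r).$$
Substituting this into the previous formula proves (3) for generic parameters. By continuity, (3) holds on all of $\Omega$. ∎

## 5. Proof of Corollary 3

In parts 1 and 2, the right side of (3) vanishes. For $r=1$ it is an empty sum. If all $e_i\in aq^{\mathbb Z}$, then $x_iv_i\in q^{\mathbb Z}$, so all $f(x_i)=0$. In part 2, all $[x_i,x_l]=0$ by hypothesis.

Thus $L=M$ whenever $f(B)g(A)\ne0$. On the loci of part 1 this inequality holds generically, so continuity removes it.

For $r=2$, formula (3) reads
$$f(B)g(A)\,N\,(S-R)=-[x_1,x_2]\,L(A,B).$$
By Theorem 1, the holomorphic function $L(A,B)$ of $(t,u,v)$ is not identically zero. Part 3 holds wherever $f(B)g(A)L(A,B)\ne0$. ∎

Finally, part 2 includes fully multilateral sums in every rank. Fix generic $t,u,v$ with $|\zeta|<1$. The function $f/g$ has simple zeros at $1/v_1,\dots,1/v_r$. For each small $\lambda\neq0$, we can therefore solve $f(x_i)/g(x_i)=\lambda$ with $x_i$ near $1/v_i$. At this point $N\ne0$, every term $T_k$ with $k\in\mathbb Z^r$ is nonzero, and $S=R$. Letting $\lambda\to0$ recovers Schlosser's ${}_6\phi_5$ sum.

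## References

Theorem and section numbers for papers with an arXiv identifier refer to the arXiv versions.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[IF] M. Ito and P. J. Forrester, *The $q$-Dixon–Anderson integral and multi-dimensional ${}_1\psi_1$ summations*, arXiv:1308.6650.

[M] S. C. Milne, *Balanced ${}_3\phi_2$ summation theorems for $U(n)$ basic hypergeometric series*, Adv. Math. 131 (1997), 93–187.

[R] H. Rosengren, *Rahman's biorthogonal rational functions and superconformal indices*, arXiv:1612.05051.

[S1] M. Schlosser, *A new multivariable ${}_6\psi_6$ summation formula*, Ramanujan J. 17 (2008), 305–319; arXiv:math/0607122.

[S2] M. J. Schlosser, *Multilateral inversion of $A_r$, $C_r$ and $D_r$ basic hypergeometric series*, arXiv:math/0608742.

[S3] M. J. Schlosser, *Hypergeometric and basic hypergeometric series and integrals associated with root systems*, arXiv:1705.09221.
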